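\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Approximability of the determinantal likelihood]{Maximum likelihood for determinantal processes: constant-factor approximation and sharp hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the best approximation ratio for fitting a determinantal point process to data by maximum likelihood. For $m$ observed subsets of $N$ points, Grigorescu, Juba, Wimmer and Xie placed this ratio between $1+\Omega(1/\log^9N)$ and $(1+o(1))\log m$. We show that the ratio $2$ is always achievable and that some constant ratio $1+c$ is NP-hard. For data in which every point has frequency $O(1/N)$, we find the threshold exactly: the ratio $1+(1-\varepsilon)/\log N$ is NP-hard for every $\varepsilon>0$, which matches the ratio achieved by a diagonal kernel. As an application, the best ratio for data with frequencies at most $q\le1/2$ is $1+\Theta(1/\log(1/q))$, unless $\mathrm P=\mathrm{NP}$.
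\end{abstract}

\subjclass[2020]{Primary 60G55, 68Q17; Secondary 15A15, 68W25.}
\keywords{determinantal point processes; maximum likelihood; hardness of approximation}

\maketitle

\section{Introduction}

\subsection{Determinantal measures and their likelihood}

A \emph{kernel} on $[N]=\{1,\dots,N\}$ is a Hermitian matrix $K$ with $0\le K\le I$. Its determinantal measure $\mu_K$ is the probability measure on subsets of $[N]$ defined by
\[
\mu_K(\{S: J\subset S\})=\det K_J,\qquad J\subset[N],
\]
where $K_J$ is the principal submatrix indexed by $J$.

The \emph{data} are a list of $m$ subsets of $[N]$, repetitions being allowed. Let $\nu$ be their empirical distribution, and set
\[
q_i:=\nu(i\in S),\qquad q_{ij}:=\nu(i,j\in S).
\]
We call $q_i$ the \emph{frequency} of $i$. The \emph{loss} of a kernel and the optimal loss are
\[
\ell(K):=-\E_{S\sim\nu}\log\mu_K(S),\qquad \ell^*:=\min_K\ell(K).
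\]
All logarithms are natural unless a base is shown. The minimum may be taken over real symmetric kernels, as is usual in machine learning \cite{KT}, or over all Hermitian kernels. Our results hold under both conventions.

\begin{definition}
An algorithm achieves the ratio $\rho\ge1$ if it outputs a kernel $K$ with $\ell(K)\le\rho\,\ell^*$. The ratio $\rho$ is NP-hard if it is NP-hard even to compute a number in $[\ell^*,\rho\,\ell^*]$.
\end{definition}

Kulesza \cite{Kul} conjectured that computing $\ell^*$ is NP-hard. The critical points of the likelihood were studied by Brunel, Moitra, Rigollet and Urschel \cite{BMRU}. Grigorescu, Juba, Wimmer and Xie \cite{GJWX} proved the conjecture by showing that a ratio $1+\Omega(1/\log^9N)$ is NP-hard. They also analyzed the diagonal kernel
\[
K^\circ:=\diag(q_1,\dots,q_N).
\]
They showed that it achieves the ratio $(1+o(1))\log m$ on all data, and the ratio $1+(1+o(1))/\log N$ when all frequencies are $O(1/N)$, as they are in their hard instances. (The ratios in \cite{GJWX} are written as reciprocals of ours.) The true approximability was left open. In particular, these bounds give no constant-factor algorithm and do not exclude a polynomial-time approximation scheme.

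\subsection{Arbitrary data}

Put
\begin{equation}\label{def-h}
h:=\sum_{i=1}^N q_i\log\frac1{q_i},\qquad h':=\sum_{i=1}^N(1-q_i)\log\frac1{1-q_i},
\end{equation}
so that $\ell(K^\circ)=h+h'$.

\begin{theorem}\label{thm-alg}
For all data we have $\ell^*\ge\max(h,h')$. Consequently $K^\circ$ achieves the ratio $2$. If all frequencies are at most $q<1$, it also achieves the ratio $1+1/\log(1/q)$.
\end{theorem}

\begin{theorem}\label{thm-apx}
There is an absolute constant $c>0$ such that the ratio $1+c$ is NP-hard.
\end{theorem}

Thus the problem has a constant-factor algorithm, and it has no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$.

\begin{remark}
Theorem \ref{thm-alg} is the easy half. The bound $\ell^*\ge h$ and the last assertion are essentially in \cite{GJWX}. The ratio $2$ comes from passing to complements, as in the entropy bounds of Anari, Oveis Gharan and Vinzant \cite{AOV}. Our constant $c$ is not explicit, and we do not determine the best constant between $1+c$ and $2$.
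\end{remark}

The main tool is taken from the work of Fan, Liao and Qiu \cite{FLQ} on $\psi$-mixing. They express a ratio of cylinder probabilities as the determinant of a Schur complement. The inequalities $\det(I-A)\le e^{-\tr A}$ and $K_J^{-1}\ge I$ then bound this ratio by $\exp(-\|\Lambda\|_{HS}^2)$, where $\Lambda$ is an off-diagonal block of the kernel. We apply the same argument to every factor of $\mu_K(S)$. The outcome, Proposition \ref{prop-main}, says that a kernel whose loss is close to $h$ is nearly a projection, and nearly vanishes on pairs that are often observed together.

\subsection{Sparse data}

When all frequencies are $O(1/N)$, the diagonal kernel is optimal, including the leading constant.

\begin{theorem}\label{thm-sparse}
Let $k$ be a sufficiently large even integer. Consider data consisting of $k$-element sets, with all frequencies at most $8k/N$. It is NP-hard to distinguish between
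\[
\ell^*\le h+12\log k+2\qquad\text{and}\qquad \ell^*\ge h+k-2\log k-6.
\]
In particular, for every $\varepsilon>0$ there is $k$ such that the ratio $1+(1-\varepsilon)/\log N$ is NP-hard on such data.
\end{theorem}

On these data we always have $h\le\ell^*\le\ell(K^\circ)\le h+k$. So it is hard to tell the two ends of this interval apart, up to an additive error $O(\log k)$.

\begin{remark}
Theorem \ref{thm-sparse} uses the $2$-to-$1$ games theorem \cite{DKKMS,KMS} and no unproved conjecture. The relation between likelihood and rainbow colorings comes from \cite{GJWX}. Our test combines pairwise independence, as in Austrin and Mossel \cite{AM}, with queries that are uniform on the fibers of a $2$-to-$1$ map, as in Dinur, Mossel and Regev \cite{DMR}. It is analyzed by a replacement argument in the manner of \cite{Mossel,Chan}.
\end{remark}

\section{Preliminaries}

\subsection{Determinants and determinantal measures}

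We use the following standard facts.
\begin{itemize}
\item Sylvester's identity $\det(I+XY)=\det(I+YX)$.
\item The function $\log\det$ is concave on positive definite matrices. In particular, if $M$ and $M+A$ are positive definite, then
\begin{equation}\label{tangent}
\log\det(M+A)\le\log\det M+\tr(M^{-1}A).
\end{equation}
Also $\det(I-A)\le e^{-\tr A}$ whenever $0\le A\le I$.
\item Let $\Lambda$ be the block of $K$ with rows in $S$ and columns in $S^c$. The cylinder formula (\cite[formula (2.1)]{ST}, see also \cite{FLQ}) reads
\begin{equation}\label{cyl}
\mu_K(S)=\det\begin{bmatrix}K_S&\Lambda\\-\Lambda^*&I-K_{S^c}\end{bmatrix}.
\end{equation}
In particular $\mu_K(S)=\mu_{I-K}(S^c)$.
\item For $0\le t\le1$, the measure $\mu_{tK}$ is obtained from $\mu_K$ by keeping each point independently with probability $t$. Hence
\begin{equation}\label{thin}
\mu_{tK}(S)\ge t^{|S|}\mu_K(S).
\end{equation}
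\item The map $K\mapsto L=K(I-K)^{-1}$ is a bijection from kernels with $\|K\|<1$ onto non-negative definite matrices, and
\begin{equation}\label{L-form}
\mu_K(S)=\frac{\det L_S}{\det(I+L)}.
\end{equation}
By \eqref{thin}, the infimum of the loss over these kernels is $\ell^*$.
\end{itemize}

\subsection{Two hard problems}

Let $\cC$ be a family of sets, called \emph{constraints}, whose members are called \emph{variables}. A set $T$ of variables \emph{satisfies} $C\in\cC$ if $|T\cap C|=1$. The following consequence of the PCP theorem is well known.

\begin{lemma}\label{lem-pcp}
There are constants $d$ and $\varepsilon_0>0$ with the following property. Given a family $\cC$ of constraints of size $2$ or $3$, with each variable in at most $d$ constraints, it is NP-hard to distinguish the case where some $T$ satisfies all constraints from the case where every $T$ fails on at least $\varepsilon_0|\cC|$ of them.
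\end{lemma}

\begin{proof}
For 3-CNF formulas in which each variable occurs five times, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates a fixed positive fraction of the clauses \cite{ALMSS,Feige}. Take the literals as variables, with the constraints $\{x,\bar x\}$. For each clause $l_1\vee l_2\vee l_3$, add four new variables and the constraints
\[
\{\bar l_1,y_1,y_2\},\qquad\{y_2,l_2,y_3\},\qquad\{y_3,y_4,\bar l_3\}.
\]
Given consistent values of the literals, these three constraints can be satisfied exactly when the clause is true. Each failed constraint affects at most five clauses, so the gap is preserved up to a constant factor.
\end{proof}

A \emph{$2$-to-$1$ game} is a bipartite multigraph $(U,V,E)$ without isolated vertices, together with a two-to-one map $\pi_e:[2R]\to[R]$ for each edge $e$. A labeling gives each $u\in U$ a label $\sigma_u\in[R]$ and each $v\in V$ a label $\sigma_v\in[2R]$. It satisfies $e=(u,v)$ if $\pi_e(\sigma_v)=\sigma_u$. The largest fraction of edges satisfied by a labeling is denoted by $\val$.

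\begin{theorem}[\cite{DKKMS,KMS}]\label{thm-games}
For every $\delta>0$ there is $R\ge1/\delta$ such that it is NP-hard to distinguish $2$-to-$1$ games with $\val\ge1-\delta$ from those with $\val\le\delta$.
\end{theorem}

We may assume that the degrees in $V$ agree up to a factor $2$. Indeed, let $n_v$ be the least power of two with $n_v\ge\deg v$, and let $\bar n=\max_vn_v$. Replace $v$ by $n_v$ twins, and each edge at $v$ by $\bar n/n_v$ parallel edges to each twin. The new degrees lie in $(\bar n/2,\bar n]$. The value is unchanged: in one direction copy the label of $v$ to its twins, and in the other give $v$ the label of a random twin.

\section{A lower bound for the loss}

\begin{proposition}\label{prop-main}
For all data and every kernel $K$,
\begin{equation}\label{main-ineq}
\ell(K)-h\ \ge\ \sum_i\Big(\sqrt{K_{ii}}-\sqrt{q_i}\Big)^2+\sum_{i<j}q_{ij}|K_{ij}|^2+\sum_iq_i\,(K-K^2)_{ii}.
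\end{equation}
Every term on the right is non-negative.
\end{proposition}

\begin{proof}
We may assume that $\mu_K(S)>0$ for every observed set $S$. Fix such a set. Then $K_S$ is invertible, and \eqref{cyl} gives
\[
\mu_K(S)=\det K_S\cdot\det(I-A),\qquad A:=K_{S^c}-\Lambda^*K_S^{-1}\Lambda.
\]
The Schur complement $A$ satisfies $0\le A\le I$, so $\det(I-A)\le e^{-\tr A}$. Since $(K^2)_S=K_S^2+\Lambda\Lambda^*$, we have
\[
\tr A=\tr K-|S|+\tr\big(K_S^{-1}(K-K^2)_S\big)\ge\tr K-|S|+\sum_{i\in S}(K-K^2)_{ii}.
\]
Here we used $K_S^{-1}\ge I$ and $K-K^2\ge0$.

For $j\in S$, let $J=\{i\in S:i<j\}$ and $b=(K_{ij})_{i\in J}$. Using $K_J^{-1}\ge I$ and $K_{jj}\le1$, we get
\[
\frac{\det K_{J\cup\{j\}}}{\det K_J}=K_{jj}-b^*K_J^{-1}b\le K_{jj}(1-\|b\|^2)\le K_{jj}\,e^{-\|b\|^2}.
\]
Multiplying over $j\in S$ and combining the two estimates, we obtain
\[
-\log\mu_K(S)\ge\tr K-|S|-\sum_{i\in S}\log K_{ii}+\sum_{\substack{i,j\in S\\i<j}}|K_{ij}|^2+\sum_{i\in S}(K-K^2)_{ii}.
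\]
Now average over $S\sim\nu$. It remains to note that $\log x\le2(\sqrt x-1)$ implies
\[
K_{ii}-q_i-q_i\log K_{ii}\ge q_i\log\frac1{q_i}+\Big(\sqrt{K_{ii}}-\sqrt{q_i}\Big)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-alg}]
Proposition \ref{prop-main} gives $\ell(K)\ge h$. Applied to $I-K$ and to the complements of the observed sets, it gives $\ell(K)\ge h'$. Hence $\ell(K^\circ)=h+h'\le2\ell^*$. If all $q_i\le q$, then $h'\le\sum_iq_i\le h/\log(1/q)$, which gives the last assertion.
\end{proof}

\section{Hardness for arbitrary data}

The loss $h$ is attained if the ground set can be partitioned into classes, each of which meets every observed set exactly once. We build data in which such a partition encodes a solution of Lemma \ref{lem-pcp}. A reduction from an exact covering problem was first proposed by Kulesza \cite{Kul}.

\subsection{Notation}

Let $\cC$ be as in Lemma \ref{lem-pcp} and let $n=|\cC|$.
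\begin{itemize}
\item For a variable $g$, let $t_g$ be three times the number of constraints containing $g$. Thus $3\le t_g\le3d$.
\item For $C\in\cC$, let $\Omega_C$ be the set of pairs $(C,x)$ with $x\in\prod_{g\in C}[t_g]$. The ground set is the union of the sets $\Omega_C$.
\item Two points $(C,x)$ and $(C',y)$ are \emph{compatible} if $x(g)\ne y(g)$ for every $g\in C\cap C'$.
\item Let $\omega_C\in\Omega_C$ be the point whose coordinates all equal $1$. For $g\in C$, let $\omega_C^g$ be obtained from it by changing the coordinate $g$ to $2$.
\end{itemize}
For each variable $g$, choose independently a uniform bijection
\[
\beta_g:\{(C,s):g\in C\in\cC,\ s\in[3]\}\to[t_g],
\]
and define the random set
\begin{equation}\label{def-S}
S:=\Big\{\big(C,(\beta_g(C,s))_{g\in C}\big):\ C\in\cC,\ s\in[3]\Big\}.
\end{equation}
It consists of $3n$ pairwise compatible points. Each point of $\Omega_C$ belongs to $S$ with probability $q_C:=3/|\Omega_C|$. Each compatible pair is contained in $S$ with probability at least $(3d)^{-6}$.

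Each of these probabilities involves at most six bijections. They are therefore unchanged if the $\beta_g$ are only $6$-wise independent. Such a family exists on an explicit sample space of size $n^{O(1)}$. For this, generate $6$-wise independent uniform elements of a set of size $(3d)!$, using for each prime factor $p$ of $(3d)!$, counted with multiplicity, a random polynomial of degree at most $5$ over an extension of $\mathbb F_p$.

The data are the sets \eqref{def-S} over this sample space. They satisfy
\begin{equation}\label{h-dense}
h\le9n\log(3d).
\end{equation}

\subsection{Proof of the hardness}

\begin{lemma}\label{lem-yes-dense}
If some $T$ satisfies all constraints, then $\ell(K)=h$ for a real kernel $K$.
\end{lemma}

\begin{proof}
The classes $\{(C,x):g\in C,\ x(g)=a\}$, for $g\in T$ and $a\in[t_g]$, partition the ground set. Every observed set meets each class exactly once, so the frequencies in a class sum to $1$. Put $K_{ij}=\sqrt{q_iq_j}$ if $i,j$ are in the same class, and $K_{ij}=0$ otherwise. This is a direct sum of rank-one projections, and $\mu_K(S)=\prod_{i\in S}q_i$ for every observed $S$.
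\end{proof}

For the converse, fix $C_0\in\cC$. Let $\cC_1$ be the family of constraints meeting $C_0$, and let $\cC_2$ be the family of constraints meeting a member of $\cC_1$. Set
\[
B_1:=\bigcup_{C\in\cC_1}\Omega_C,\qquad B=B(C_0):=\bigcup_{C\in\cC_2}\Omega_C.
\]
The next lemma is a vector analogue of the theorem of Greenwell and Lov\'asz \cite{GL} that optimal colorings of a power of a complete graph depend on one coordinate.

\begin{lemma}\label{lem-rigid}
Let $K$ be a kernel on $B$. Assume that $K_{ii}=q_i$ for all $i\in B$, that $K_{ij}=0$ for all compatible $i,j\in B$, and that $(K-K^2)_{ii}=0$ for all $i\in B_1$. Then there is $g_0\in C_0$ such that, for every $g\in C_0$ and every constraint $C\ni g$,
\[
|K(\omega_C,\omega_C^g)|=\begin{cases}0&\text{if }g=g_0,\\ q_C&\text{if }g\ne g_0.\end{cases}
\]
\end{lemma}

\begin{proof}
Write $K_{ij}=\sqrt{q_iq_j}\,\langle F_i,F_j\rangle$ with unit vectors $F_i$, and let $\Phi_i=F_iF_i^*$. In this proof $S$ is the set \eqref{def-S} with fully independent bijections. Its points are pairwise compatible, so $\Pi_S:=\sum_{j\in S\cap B}\Phi_j$ is an orthogonal projection. For $i\in B_1$,
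\[
\E\langle F_i,\Pi_SF_i\rangle=\sum_{j\in B}q_j|\langle F_i,F_j\rangle|^2=\frac{(K^2)_{ii}}{q_i}=1.
\]
Therefore
\begin{equation}\label{fixed}
\Pi_SF_i=F_i\quad\text{for every $i\in B_1$ and every possible $S$.}
\end{equation}

Let $g\in C_0$. For $C\ni g$, write the points of $\Omega_C$ as $(C,a,z)$, where $a$ is the coordinate $g$ and $z$ collects the other coordinates. All these points lie in $B_1$. Suppose that $(C,a,z)$ and $(C',b,z')$ are compatible, where $C=C'$ is allowed, and take $S$ containing both. Composing $\beta_g$ with the transposition of $a$ and $b$ gives another possible set $S'$. It is obtained from $S$ by replacing these two points with $(C,b,z)$ and $(C',a,z')$.

The Hermitian operator $\Pi_S-\Pi_{S'}$ has its range in the span of the four corresponding vectors, and it annihilates them by \eqref{fixed}. So it is zero, that is,
\[
\Phi_{(C,a,z)}-\Phi_{(C,b,z)}=\Phi_{(C',a,z')}-\Phi_{(C',b,z')}.
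\]
This holds whenever $z$ and $z'$ differ at all their common variables. Every coordinate has at least three values. Given arbitrary $(C,z)$ and $(C',z')$, we can thus compare both with a third pair $(C,z'')$. It follows that
\[
\Delta_g^{ab}:=\Phi_{(C,a,z)}-\Phi_{(C,b,z)}
\]
depends neither on $C\ni g$ nor on $z$.

The set $\Omega_{C_0}$ contains a compatible pair, so $\Phi$ is not constant on it. Hence $\Delta_{g_0}^{ab}\ne0$ for some $g_0\in C_0$ and $a\ne b$. Write the points of $\Omega_{C_0}$ with the coordinate $g_0$ first. The range of a non-zero difference of two rank-one projections is the plane spanned by their ranges. Thus all the vectors $F_{(C_0,a,z)}$ and $F_{(C_0,b,z)}$ lie in one plane. Given $z_1$ and $z_2$, choose $z'$ differing from both in every coordinate. Then $F_{(C_0,a,z_1)}$ and $F_{(C_0,a,z_2)}$ are both orthogonal to $F_{(C_0,b,z')}$, so they are proportional.

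Consequently $\Phi_{(C_0,a,z)}$ does not depend on $z$, and all the differences $\Delta_g^{a'b'}$ with $g\in C_0\setminus\{g_0\}$ vanish. So $\Phi$ depends only on the coordinate $g_0$ on $\Omega_{C_0}$. Its values at the coordinates $1$ and $2$ are orthogonal, as one sees from a compatible pair. Hence $\|\Delta_{g_0}^{12}\|_{HS}^2=2$. The lemma follows from the identity
\[
\|\Delta_g^{12}\|_{HS}^2=2-2|K(\omega_C,\omega_C^g)|^2/q_C^2.\qedhere
\]
\end{proof}

For a kernel $K$ on the whole ground set, define the \emph{defect} at a point $i$ by
\[
\delta_i:=\Big(\sqrt{K_{ii}}-\sqrt{q_i}\Big)^2+\sum_{j\text{ compatible with }i}|K_{ij}|^2+(K-K^2)_{ii}.
\]

\begin{lemma}\label{lem-robust}
There is $\eta>0$, depending only on $d$, with the following property. If $\delta_i\le\eta$ for all $i\in B(C_0)$, then there is $g_0\in C_0$ such that, for every $g\in C_0$ and every $C\ni g$,
\[
|K(\omega_C,\omega_C^g)|<q_C/2\iff g=g_0.
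\]
\end{lemma}

\begin{proof}
The submatrix $K_B$ is a kernel. Each $i\in B_1$ is compatible with every point outside $B$, so
\[
\big(K_B-(K_B)^2\big)_{ii}=(K-K^2)_{ii}+\sum_{j\notin B}|K_{ij}|^2\le\delta_i.
\]
Suppose that there are counterexamples with $\eta\to0$. The structure formed by $C_0$, $\cC_2$ and the numbers $t_g$ of its variables has finitely many isomorphism types. Along a subsequence this type is constant and the matrices $K_B$ converge. The limit satisfies the assumptions of Lemma \ref{lem-rigid}. Its conclusion shows that the late terms of the subsequence are not counterexamples, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-apx}]
Suppose that every $T$ fails on at least $\varepsilon_0n$ constraints, and let $K$ be any kernel. For each variable $g$ fix a constraint $C(g)\ni g$, and put
\[
T:=\Big\{g:\ \big|K(\omega_{C(g)},\omega_{C(g)}^g)\big|<q_{C(g)}/2\Big\}.
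\]
By Lemma \ref{lem-robust}, if $T$ fails on $C_0$, then $B(C_0)$ contains a point with defect greater than $\eta$. A point belongs to $B(C_0)$ for at most $(3d)^2$ constraints $C_0$. Hence $\sum_i\delta_i\ge\eta\varepsilon_0n/(3d)^2$. Proposition \ref{prop-main} now gives
\begin{equation}\label{gap-dense}
\ell(K)\ge h+\frac1{2(3d)^6}\sum_i\delta_i\ge h+c_1n,\qquad c_1:=\frac{\eta\varepsilon_0}{2(3d)^8}.
\end{equation}
In the satisfiable case $\ell^*=h$, by Lemma \ref{lem-yes-dense} and Theorem \ref{thm-alg}. In view of \eqref{h-dense}, the theorem holds for any $0<c<c_1/(9\log(3d))$.
\end{proof}

\section{The threshold for sparse data}

Fix $k=2r\ge6$. Take a game from Theorem \ref{thm-games} whose degrees in $V$ agree up to a factor $2$. The parameter $\delta\le k^{-2}$ will be chosen small in terms of $k$. The ground set is $V\times[k]^{2R}$, so $N=|V|k^{2R}$.

\subsection{Construction of the data}

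\begin{lemma}\label{lem-Y}
There are random $2$-element subsets $Y_1,\dots,Y_r$ of $[k]$ which are uniform and pairwise independent, and which partition $[k]$ with probability at least $1-4/k$. Their joint law is rational and invariant under permutations of $[k]$.
\end{lemma}

\begin{proof}
With probability $1/\binom k2$, take $Y_b=\{1,2\}$ for all $b$. With probability $2(k-2)/\binom k2$, take $Y_b=\{b,r+1\}$. Otherwise take $Y_b=\{2b-1,2b\}$. Then apply a uniform permutation of $[k]$. For $b\ne b'$, the number $|Y_b\cap Y_{b'}|$ has the same law as for independent uniform sets. This proves pairwise independence, since permutations act transitively on pairs of $2$-element sets with a given intersection size. Finally $(2k-3)/\binom k2\le4/k$.
\end{proof}

To a $2$-element set $Y$ we attach a random $2\times2$ \emph{array}. Its first row is a uniform ordering of $Y$. Its second row equals the first with probability $1/k$, and is the reverse of the first otherwise. Each row lists $Y$. If $Y$ is uniform, then each column is uniform on $[k]^2$.

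For $u\in U$, the \emph{test at $u$} produces $k$ points as follows.
\begin{enumerate}
\item Choose independent uniform edges $e_b=(u,v_b)$ at $u$, for $b\in[r]$.
\item Independently for each $j\in[R]$, sample $(Y_1,\dots,Y_r)$ from Lemma \ref{lem-Y}, and then sample an array for each $Y_b$, independently. Index the rows of the $b$-th array by the two elements of $\pi_{e_b}^{-1}(j)$. Its two columns give these two coordinates of strings $x_{2b-1},x_{2b}\in[k]^{2R}$.
\item Resample each coordinate of each string uniformly, independently with probability $\gamma:=k^{-2}$.
\item Output $\omega_{2b-1}=(v_b,x_{2b-1})$ and $\omega_{2b}=(v_b,x_{2b})$ for $b\in[r]$. We call this pair the $b$-th \emph{block}.
\end{enumerate}
The \emph{decoupled test} is the same procedure with fully independent $Y_1,\dots,Y_r$. For fixed $u$, its blocks are independent and identically distributed. A single block has the same law in the two tests, and each string is uniform given the edges.

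The test at $u$ can be run on $a_0(\deg u)^r$ equally likely outcomes, where $a_0$ depends only on $k$ and $R$. List each outcome $\lceil(\bar d/\deg u)^{r-1}\rceil$ times, where $\bar d$ is the largest degree in $U$. The list has polynomial length. Its empirical law $\nu_0$ is that of the test at a random vertex $u$, chosen with a probability
\begin{equation}\label{weights}
w(u)\le2\deg(u)/|E|.
\end{equation}
Let $\nu_1$ be the law of the decoupled test with the same weights.

Because of step (3), the probability $\kappa$ that two of the $k$ points coincide satisfies
\begin{equation}\label{kappa}
\kappa\le k^2(1-\gamma/2)^{2R}.
\end{equation}
This tends to $0$ with $\delta$, and we assume that $\kappa\le1/2$. Delete these outcomes from the list. The remaining $k$-element sets are the data, with empirical law $\nu$. Under $\nu_0$, the vertex $v_b$ takes any given value with probability at most $4/|V|$. Hence all frequencies are at most $8k/N$. They are all positive, again by step (3).

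\begin{lemma}\label{lem-yes-sparse}
If $\val\ge1-\delta$, then $\ell(K)\le h+12\log k+2$ for a real kernel $K$.
\end{lemma}

\begin{proof}
Take an optimal labeling and give the point $(v,x)$ the color $x(\sigma_v)\in[k]$. The $k$ points of the test have distinct colors provided that all $e_b$ are satisfied, the sets $Y_b$ drawn for $j=\sigma_u$ partition $[k]$, and none of the $k$ relevant coordinates is resampled. This fails with probability at most $2r\delta+4/k+k\gamma\le6/k$. The same bound holds under $\nu$, since only failures were deleted.

Permuting the symbols of $[k]$ preserves $\nu$ and permutes the color classes. So the frequencies in each class sum to $1$. Let $L$ be block diagonal with respect to the classes, with entries
\[
L_{ij}=\sqrt{q_iq_j}\,\big(k+k^{-1}\mathbf 1_{i=j}\big)
\]
within each class. Each class contributes a factor at most $e^{1/k}(1+k)\le ke^{2/k}$ to $\det(I+L)$. A class containing $a\ge0$ points of $S$ contributes the factor $k^{1-a}(k^{-1}+ak)$ to $\det L_S/\prod_{i\in S}q_i$. This factor is at least $k$ if $a=1$, and it is always at least $k^{-a}$.

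By \eqref{L-form}, the ratio $\mu_K(S)/\prod_{i\in S}q_i$ is thus at least $e^{-2}$ if the colors in $S$ are distinct, and at least $e^{-2}k^{-2k}$ for every $k$-element set $S$. Hence $\ell(K)\le h+2+(6/k)\cdot2k\log k$.
\end{proof}

\subsection{Comparison with independent blocks}

Since a kernel may have any rank, we need estimates that do not depend on the dimension.

\begin{lemma}\label{lem-replace}
Let $f_1,\dots,f_k$ be maps from the ground set into the unit balls of finite-dimensional Hilbert spaces. Let $\Theta$ be a $k$-linear form with $|\Theta(\xi_1,\dots,\xi_k)|\le\prod_i\|\xi_i\|$. Then
\[
\Big|(\E_{\nu_0}-\E_{\nu_1})\,\Theta\big(f_1(\omega_1),\dots,f_k(\omega_k)\big)\Big|\le C_k\sqrt{\val},
\]
where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Let $g_{i,v}(x)$ be the mean of $f_i(v,x')$, where $x'$ is obtained from $x$ by step (3). By multilinearity we may omit that step and use the functions $g_{i,v}$ instead.

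For a function $g$ on $[k]^{2R}$ with the uniform measure, let $\Inf_a(g)=\E\|g-\E_ag\|^2$, where $\E_a$ averages over the coordinate $a$. In the Efron--Stein decomposition \cite[Chapter 8]{OD}, resampling multiplies the component indexed by $J\subset[2R]$ by $(1-\gamma)^{|J|}$. Hence
\[
\sum_a\Inf_a(g_{i,v})\le\max_{s\ge0}s(1-\gamma)^{2s}\le k^2.
\]
Thus $p_v(a):=k^{-3}\sum_i\Inf_a(g_{i,v})$ has total mass at most $1$. For an edge $e=(u,v)$, put $P_e(j):=p_v(\pi_e^{-1}(j))$.

Complete each $p_v$ to a probability measure and use it to label $v$. Label $u$ by choosing a uniform edge $e'=(u,v')$ and projecting an independent sample from the measure of $v'$. This labeling satisfies at most a fraction $\val$ of the edges. Together with \eqref{weights}, this gives
\begin{equation}\label{decode}
\E\sum_{j\in[R]}P_{e_b}(j)P_{e_{b'}}(j)\le2\val\qquad(b\ne b').
\end{equation}

Now fix $u,e_1,\dots,e_r$. Pass from the test to the decoupled test by changing the law of $(Y_1,\dots,Y_r)$ for one $j\in[R]$ at a time. In every intermediate law, each string is uniform and any two blocks are independent.

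Consider the step $j$. For $i$ in the block $b$, write $g_{i,v_b}=\bar g_i+\nabla_i$, where $\bar g_i$ is the average over the two coordinates in $\pi_{e_b}^{-1}(j)$. Then $\|\bar g_i\|\le1$ and $\|\nabla_i\|\le2$ pointwise, and
\[
\E\|\nabla_i\|^2\le\sum_{a\in\pi_{e_b}^{-1}(j)}\Inf_a(g_{i,v_b})\le k^3P_{e_b}(j).
\]
Expand $\Theta$ into $2^k$ terms. Suppose that the factors $\nabla_i$ of a term lie in at most two blocks. Given the arrays for all $j'\ne j$, this term depends on at most two of the arrays for $j$. By pairwise independence its mean does not change at this step.

Every other term contains factors $\nabla_i,\nabla_{i'},\nabla_{i''}$ from three distinct blocks $b,b',b''$. Under either law, the Cauchy--Schwarz inequality and the independence of the blocks $b,b'$ give
\[
\E\big[\|\nabla_i\|\,\|\nabla_{i'}\|\,\|\nabla_{i''}\|\big]\le\big(\E\|\nabla_i\|^2\,\E\|\nabla_{i'}\|^2\,\E\|\nabla_{i''}\|^2\big)^{1/2}.
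\]
So the total change over all $j$ is at most a constant depending on $k$ times
\[
\sum_{b,b',b''\text{ distinct}}\ \sum_j\big(P_{e_b}(j)P_{e_{b'}}(j)P_{e_{b''}}(j)\big)^{1/2}\le r\sum_{b\ne b'}\Big(\sum_jP_{e_b}(j)P_{e_{b'}}(j)\Big)^{1/2}.
\]
Average over $u$ and the edges, and apply Jensen's inequality and \eqref{decode}.
\end{proof}

For a matrix $X$ with $k$ columns, define
\[
G(X):=\log\det\big(k^{-1}I+X^*X\big).
\]
This does not depend on the order of the columns. If a vector $W_\omega$ is given for each point $\omega$, and $S$ is a $k$-tuple or a $k$-element set of points, let $W_S$ be the matrix with columns $W_\omega$, $\omega\in S$.

\begin{corollary}\label{cor-replace}
If $\|W_\omega\|\le\lambda$ for all $\omega$, then
\[
\E_{\nu_0}G(W_S)\le\E_{\nu_1}G(W_S)+\frac14+C_{k,\lambda}\sqrt{\val},
\]
where $C_{k,\lambda}$ depends only on $k$ and $\lambda$.
\end{corollary}

\begin{proof}
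The Gram matrix $W_S^*W_S$ lies in the compact set of non-negative definite $k\times k$ matrices with diagonal entries at most $\lambda^2$. On this set, approximate $G$ within $1/8$ by a polynomial in the entries. The polynomial depends only on $k$ and $\lambda$.

Each of its monomials has the form
\[
\prod_i\|W_{\omega_i}\|^{2n_i}\prod_s\langle W_{\omega_{i_s}},W_{\omega_{j_s}}\rangle,\qquad i_s\ne j_s.
\]
Let $f_i(\omega)$ be $\|W_\omega\|^{2n_i}$ times a tensor product of copies of $W_\omega$ and $\overline{W_\omega}$, one for each occurrence of $i$ in the second product. The monomial is a contraction of the tensors $f_i(\omega_i)$ in which no tensor is contracted with itself. By repeated use of the Cauchy--Schwarz inequality, such a contraction is bounded by the product of the Hilbert--Schmidt norms. So Lemma \ref{lem-replace} applies after rescaling.
\end{proof}

For independent blocks, we estimate the determinant one Schur complement at a time.

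\begin{lemma}\label{lem-iid}
Let $X_1,\dots,X_r$ be independent and identically distributed bounded random matrices with two columns. Let $X=(X_1,\dots,X_r)$ and $A=\E XX^*$. Then
\[
\E G(X)\le\log\det(I+A)-k+2\log k+3.
\]
\end{lemma}

\begin{proof}
For $0\le j\le r$, set
\[
M_j:=I+\Big(1-\frac jr\Big)A+k\sum_{b\le j}X_bX_b^*.
\]
Then $M_0=I+A$, and $\log\det M_r=k\log k+G(X)$ by Sylvester's identity.

Fix $j\ge1$ and condition on $X_1,\dots,X_{j-1}$. Write
\[
M=M_{j-1},\qquad M'=M+kX_jX_j^*,\qquad\tau=\tr(M^{-1}A).
\]
A positive definite $2\times2$ matrix $Z$ satisfies $\log\det Z\le\tr Z-2$. Therefore
\begin{align*}
\log\det M'-\log\det M&=2\log k+\log\det\big(k^{-1}I+X_j^*M^{-1}X_j\big)\\
&\le2\log k+\frac2k-2+\tr(X_j^*M^{-1}X_j).
\end{align*}
The conditional mean of the last trace is $\tau/r$.

The matrix $A^{1/2}(M^{-1}-M'^{-1})A^{1/2}$ is non-negative definite and has rank at most $2$. It is bounded above by $A^{1/2}M^{-1}A^{1/2}\le\frac r{r-j+1}I$. Since $M_j=M'-A/r$, the inequality \eqref{tangent} gives
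\[
\log\det M_j-\log\det M'\le-\frac1r\tr(M'^{-1}A)\le-\frac\tau r+\frac2{r-j+1}.
\]
The terms $\tau/r$ cancel. Summing over $j$, we obtain
\[
\E G(X)\le\log\det(I+A)+1-k+2\sum_{j=1}^r\frac1j.
\]
The last sum is at most $1+\log k$.
\end{proof}

\subsection{Proof of the sharp hardness}

\begin{proposition}\label{prop-no-sparse}
If $\delta$ is small enough in terms of $k$ and $\val\le\delta$, then every kernel $K$ satisfies $\ell(K)\ge h+k-2\log k-6$.
\end{proposition}

\begin{proof}
We have $\sum_iq_i=k$. If $\tr K\ge4k$, then Proposition \ref{prop-main} gives
\[
\ell(K)-h\ge\big(\sqrt{\tr K}-\sqrt k\big)^2\ge k.
\]
So assume that $\tr K\le4k$. Put $K'=(1-1/k)K$ and $L=K'(I-K')^{-1}$. Then $\ell(K')\le\ell(K)+2$ by \eqref{thin}, and $\tr L\le4k^2$.

Choose vectors $W_i$ with $L_{ij}=\sqrt{q_iq_j}\,W_i^*W_j$, and let
\[
A:=\sum_iq_iW_iW_i^*=\E_\nu W_SW_S^*.
\]
By \eqref{L-form} and Sylvester's identity,
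\begin{equation}\label{loss-G}
\ell(K')=h+\log\det(I+A)-\E_\nu\log\det(W_S^*W_S)\ge h+\log\det(I+A)-\E_\nu G(W_S).
\end{equation}

We first truncate the vectors. Let $\widetilde W_i=W_i$ if $\|W_i\|\le\lambda$, and $\widetilde W_i=0$ otherwise. Let $Z=\sum_{i\in S}\|W_i\|^2$, so that $\E_\nu Z=\tr L\le4k^2$. Both $G(W_S)$ and $G(\widetilde W_S)$ lie between $-k\log k$ and $k\log(1+Z)$, and they agree unless $Z>\lambda^2$. Hence
\[
\E_\nu\big|G(W_S)-G(\widetilde W_S)\big|\le4k^2\sup_{z>\lambda^2}\frac{k\log(k(1+z))}z\le\frac14
\]
for a suitable $\lambda$ depending only on $k$.

The function $G(\widetilde W_S)$ is bounded in terms of $k$. So replacing $\nu$ by $\nu_0$ changes its mean by $O_k(\kappa)$. By Corollary \ref{cor-replace},
\begin{equation}\label{to-dec}
\E_\nu G(W_S)\le\E_{\nu_1}G(\widetilde W_S)+\frac12+O_k\big(\kappa+\sqrt\delta\big).
\end{equation}

Let $A_u$ be the conditional mean of $\widetilde W_S\widetilde W_S^*$ given $u$. It is the same for the two tests. Thus $\E_uA_u\le A+A'$, where $A'\ge0$ is the contribution of the deleted outcomes and $\tr A'\le\kappa k\lambda^2$. Apply Lemma \ref{lem-iid} for each $u$. Concavity of $\log\det$ and \eqref{tangent} then give
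\begin{equation}\label{dec-bound}
\E_{\nu_1}G(\widetilde W_S)\le\log\det(I+A)+\kappa k\lambda^2-k+2\log k+3.
\end{equation}
By \eqref{kappa}, we may choose $\delta$ so that the terms involving $\kappa$ and $\delta$ in \eqref{to-dec} and \eqref{dec-bound} sum to at most $1/2$. Then \eqref{loss-G} yields $\ell(K')\ge h+k-2\log k-4$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sparse}]
The first assertion follows from Theorem \ref{thm-games}, Lemma \ref{lem-yes-sparse} and Proposition \ref{prop-no-sparse}. Since $\sum_iq_i=k$, concavity gives $h\le k\log(N/k)$. For large $k$ we thus have $h+12\log k+2\le k\log N$, and
\[
\frac{h+k-2\log k-6}{h+12\log k+2}\ge1+\frac{k-14\log k-8}{k\log N}.
\]
This exceeds $1+(1-\varepsilon)/\log N$ when $k$ is large in terms of $\varepsilon$.
\end{proof}

\section{An application: data with bounded frequencies}

Given data $\nu$ on $[N]$ and an integer $M\ge1$, let $\nu^{(M)}$ be the data on $[N]\times[M]$ obtained by replacing each observed set $S$ with the $M$ sets $S\times\{a\}$, $a\in[M]$. All its frequencies are at most $1/M$.

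\begin{lemma}\label{lem-dilute}
We have $\ell^*(\nu^{(M)})=\ell^*(\nu)+\E_\nu|S|\cdot\log M$.
\end{lemma}

\begin{proof}
We use the parametrization \eqref{L-form}. Let $P$ be the $M\times M$ matrix with all entries $1/M$. Replacing $L$ by $L\otimes P$ preserves $\det(I+L)$ and multiplies the relevant minors by $M^{-|S|}$. This proves the upper bound.

Conversely, write a non-negative definite matrix on $[N]\times[M]$ as $X^*X$, where $X=(X_1,\dots,X_M)$ and $X_a$ contains the columns indexed by $[N]\times\{a\}$. Put $L_a=MX_a^*X_a$. By Sylvester's identity and concavity,
\[
\frac1M\sum_a\log\det(I+L_a)\le\log\det\Big(I+\sum_aX_aX_a^*\Big)=\log\det(I+X^*X).
\]
Moreover $\det(L_a)_S=M^{|S|}\det(X^*X)_{S\times\{a\}}$. So the average loss of the matrices $L_a$ on $\nu$ is at most the loss of $X^*X$ on $\nu^{(M)}$ minus $\E_\nu|S|\cdot\log M$.
\end{proof}

\begin{corollary}
There is an absolute constant $c'>0$ such that the following holds for every fixed $q\in(0,1/2]$. On data whose frequencies are all at most $q$, the ratio $1+1/\log(1/q)$ is achievable in polynomial time, and the ratio $1+c'/\log(1/q)$ is NP-hard.
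\end{corollary}

\begin{proof}
The first assertion is part of Theorem \ref{thm-alg}. For the second, apply Lemma \ref{lem-dilute} with $M=\lceil1/q\rceil$ to the data \eqref{def-S}, whose sets have size $3n$. In the satisfiable case the optimal loss is $h+3n\log M$, which is $O(n\log(1/q))$ by \eqref{h-dense}. In the other case it is larger by at least $c_1n$, by \eqref{gap-dense}.
\end{proof}

\end{document}
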